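# A rotation proof of the classification of layers in equivariant Weiss calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya and Hu describe the layers of equivariant Weiss calculus as infinite loop spaces of homotopy orbit spectra. We give a short proof that uses no connectivity estimates and no Freudenthal theorem. Both are replaced by the homotopy $x\cos t+y\sin t$ between orthogonal vectors. The proof removes their boundedness hypothesis and shows that a functor and its layer have the same derivative at infinity.

## 1. Results and earlier work

Let $G$ be a finite group. A *line* is a one-dimensional orthogonal $G$-representation. Let $\lambda$ be the sum of one line from each isomorphism class, and let $\mathcal U=\lambda^{\oplus\infty}$.

For a $G$-equivariant Weiss functor $E$ and a $G$-representation $\beta$, put
$$\tau_\beta E(V)=\operatorname*{holim}_{0\ne B\subset\beta}E(V\oplus B),\qquad T_\beta E=\operatorname*{hocolim}_k\tau_\beta^kE. \tag{1}$$
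The limit is over the topological $G$-poset of nonzero linear subspaces. Call $E$ *$\beta$-local* if the map $\eta:E\to\tau_\beta E$ is an equivalence. In [BH] this is called "strongly $\beta$-polynomial", and $T_{\alpha\oplus\epsilon}$ is written $\mathbf T_{(\alpha,\epsilon)}$.

Fix a nonzero sum of lines $\alpha$. Let $P$ be the composite of the functors $T_{\alpha\oplus\epsilon}$, one for each isomorphism class of lines $\epsilon$. The *$\alpha$-th layer* of $E$ is
$$L_\alpha E=\operatorname{fib}(PE\to T_\alpha E).$$
The *$\alpha$-th derivative at infinity* of a functor is recalled in §6. It assigns to each representation of a subgroup $H$ an $H$-spectrum indexed on $\mathcal U|_H$, with a naive action of $O(\alpha)$.

**Theorem A.** *Let $E$ be any Weiss functor, and let $\hat\Theta$ be the $\alpha$-th derivative at infinity of $L_\alpha E$. Let $U$ be a representation of $H\le G$, and let $U_\alpha$ be its largest subrepresentation that embeds in $\mathcal U|_H$. Then, as $H$-spaces,*
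$$L_\alpha E(U)\simeq\Omega^\infty\Big(\big(S^{\alpha\otimes U_\alpha}\wedge\hat\Theta(U_\alpha^\perp)\big)_{hO(\alpha)}\Big).$$
*Moreover, $\hat\Theta$ is $O(\alpha)$-equivariantly equivalent to the $\alpha$-th derivative at infinity of $E$.*

**Theorem B.** *For every representation $\beta$, the map $E\to T_\beta E$ is the universal map to a $\beta$-local functor. If $\beta\subset\gamma$ and $E$ is $\beta$-local, then $E$ is $\gamma$-local, so $E\simeq T_\gamma E$.*

**Earlier work.** For trivial $G$ these theorems are due to Weiss [W1, W2]. Later treatments include those of Barnes–Oman [BO] and Hendrian [He]. Yavuz [Y] treated $G=C_2$.

For general $G$, the principal result of Bhattacharya and Hu [BH, Main Theorem 3] is the formula in Theorem A, under the assumption that $\hat\Theta$ is uniformly bounded below. They leave the last sentence of Theorem A open. Their Main Theorem 2 is the second assertion of Theorem B when $\beta$ contains a line and its complement in $\gamma$ is a sum of lines. Their other three Main Theorems record the functoriality of the constructions, and we derive them in §8.

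Following Weiss, [BH] proves that $T_\beta E$ is local by a connectivity estimate, obtained by counting dimensions of fixed sets in flag manifolds. It passes from spaces to spectra by combining that estimate with the equivariant Freudenthal theorem. The recent nonequivariant treatment of Anel, Biedermann, Finster and Joyal also relies on Weiss's estimate [ABFJ, §7.2].

**What is new.** Lemmas 2 and 6 replace these estimates by explicit rotations. Lemma 2 also replaces the separate argument that a polynomial functor is polynomial of every higher degree. To my knowledge these arguments are new even for trivial $G$.

I retain from [W1] the polar decomposition in Lemma 1, the use of base components, the Stiefel manifold computation in Lemma 5(a) and Proposition 8, and the plan of comparing a layer with the homotopy orbits of its derivative. All of these are proved here. The descriptions by internal homs and by modules appear in [ABFJ] and [BO]. Rotations of this kind are familiar from orthogonal spectra. In Goodwillie calculus, the excisive approximation already has a proof without estimates, due to Goodwillie and shortened by Rezk [R].

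No theorem of functor calculus is assumed below.

## 2. Setup

Let $J$ be the topological category of finite-dimensional inner product spaces and isometric embeddings. A *functor* means a continuous functor $F$ from $J$ to based $G$-spaces. If $V$ is a representation of $H\le G$, then $H$ acts diagonally on $F(V)$. These are the Weiss functors of [BH]: their compatible families are determined by the values on trivial $G$-representations, because every representation is nonequivariantly isometric to a trivial one.

A map is an *equivalence* if it is a weak equivalence on every space $F(V)^H$. We invert these maps. Limits, colimits, fibres and realizations are meant in the homotopical sense, and are computed on the spaces $F(V)^H$. As usual, we take cellular approximations where nondegenerate base points are needed.

We use the *two-out-of-six* rule: if $gf$ and $hg$ are equivalences, then so are $f$, $g$ and $h$.

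Let $[M,F](V)$ be the space of based natural transformations $M\to F(V\oplus-)$, with $G$ acting by conjugation. Then $[S^0,F]=F$, and interchanging variables gives
$$[M,[M',F]]\cong[M',[M,F]]. \tag{2}$$
Let $Z_\beta(W)$ be the unit sphere in $\beta\otimes W$.

**Lemma 1.**

(a) *There is a natural isomorphism $\tau_\beta F\cong[Z_{\beta+},F]$, under which $\eta$ is induced by $Z_\beta\to *$.*

(b) *Naturally in $F$, the space $\tau_\beta F(V)^H$ is a finite limit of spaces $F(V\oplus B)^K$, where $K\le H$ and $B\subset\beta$ is a nonzero $K$-subrepresentation.*

*Proof.* A point of $\operatorname{hocolim}_{0\ne B\subset\beta}J(B,W)$ consists of a flag $0\neq B_0\subsetneq\dots\subsetneq B_k$, positive weights $t_i$ with sum $1$, and an embedding $f:B_k\to W$. Send it to
$$f\circ\sum_i t_i\operatorname{pr}_{B_i}\in\operatorname{Hom}(\beta,W)=\beta\otimes W.$$
By polar decomposition and the spectral theorem, this is a continuous bijection onto the maps of operator norm $1$. The source is compact, so rescaling gives a natural equivariant homeomorphism with $Z_\beta(W)$. The Yoneda lemma gives (a).

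The strict flags of each length form a closed smooth $H$-manifold, and hence a finite $H$-CW complex [I]. So the skeletal filtration builds $Z_\beta$ from finitely many cells $H\times_KJ(B,-)\times[0,1]^m$. The space of $H$-maps from $H\times_KJ(B,-)$ to $F(V\oplus-)$ is $F(V\oplus B)^K$. This gives (b). ∎

Put $D_\beta F=[S^{\beta\otimes-},F]$. Since $S^{\beta\otimes-}$ is the mapping cone of $Z_{\beta+}\to S^0$, there is a fibre sequence
$$D_\beta F\xrightarrow{e}F\xrightarrow{\eta}\tau_\beta F. \tag{3}$$
In particular, *if $D_\beta F\simeq *$, then $\Omega F$ is $\beta$-local*.

We form the telescope (1) along the maps $\eta_{\tau^kF}$. Reversing the order of the variables identifies it with the telescope along the maps $\tau^k\eta_F$. By Lemma 1(b), all the functors $\tau_\beta$, $D_\beta$ and $T_\beta$ preserve equivalences, finite limits and sequential colimits. By (2), they therefore commute with one another.

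## 3. Rotation and the proof of Theorem B

For $\beta\subset\gamma$, the inclusion $Z_\beta\subset Z_\gamma$ gives a restriction map $\rho:\tau_\gamma F\to\tau_\beta F$. We write $\eta^\beta$ and $\eta^\gamma$ for the two units.

**Lemma 2.** *The two maps*
$$\tau_\beta(\eta^\gamma_F)\circ\rho,\quad \eta^\beta_{\tau_\gamma F}\ :\ \tau_\gamma F\longrightarrow\tau_\beta\tau_\gamma F$$
*are homotopic, by a homotopy that is stationary on the image of $F$.*

*Proof.* A point of $\tau_\gamma F(V)$ is a natural family $\phi_W:Z_\gamma(W)\to F(V\oplus W)$. A point of $\tau_\beta\tau_\gamma F(V)$ is a natural family
$$Z_\beta(W)\times Z_\gamma(W')\to F(V\oplus W\oplus W').$$
At time $t\in[0,\pi/2]$, send $\phi$ to the family
$$(x,y)\longmapsto\phi_{W\oplus W'}(x\cos t+y\sin t).$$
The vectors $x$ and $y$ are orthogonal, so the argument is a unit vector. The formula is natural and equivariant, and its endpoints are the two stated maps. If $\phi$ comes from $F(V)$, each $\phi_W$ is constant, so the homotopy is stationary. ∎

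*Proof of Theorem B.* Write $\tau=\tau_\beta$, $T=T_\beta$ and $F_k=\tau^kE$. The map $\eta_{TE}:TE\to\tau TE$ is the colimit of the ladder
$$\begin{array}{ccccc}
F_k&\xrightarrow{\ \eta\ }&F_{k+1}&\xrightarrow{\ \eta\ }&\cdots\\
\downarrow{\scriptstyle\eta}&&\downarrow{\scriptstyle\eta}&&\\
\tau F_k&\xrightarrow{\ \tau\eta\ }&\tau F_{k+1}&\xrightarrow{\ \tau\eta\ }&\cdots
\end{array}$$
Lemma 2 with $\gamma=\beta$ gives $\tau\eta_{F_k}\simeq\eta_{F_{k+1}}$ relative to $F_k$. Apply $\pi_0$, or $\pi_n$ at a base point coming from the top row. The bottom row becomes the top row shifted by one, and the vertical maps become its transition maps. Hence $\eta_{TE}$ is an equivalence. So $TE$ is $\beta$-local, and the unit $TE\to T(TE)$ is an equivalence.

The commutation $T\tau\simeq\tau T$ from (2) identifies $T(\eta_E)$ with $\eta_{TE}$. Thus $T$ inverts every map $\eta$, and therefore inverts $E\to TE$. We now use the standard criterion [L, Proposition 5.2.7.4]: an endofunctor with a transformation $\mathrm{id}\to T$ is a reflection onto its essential image if both induced maps $T\to T^2$ are equivalences. That image consists exactly of the $\beta$-local functors.

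Finally, let $E$ be $\beta$-local and consider
$$E\xrightarrow{\eta^\gamma}\tau_\gamma E\xrightarrow{\rho}\tau_\beta E\xrightarrow{\tau_\beta\eta^\gamma}\tau_\beta\tau_\gamma E.$$
The first two maps compose to the equivalence $\eta^\beta_E$. By Lemma 2, the last two compose to $\eta^\beta_{\tau_\gamma E}$ up to homotopy, and (2) identifies this with the equivalence $\tau_\gamma(\eta^\beta_E)$. By two-out-of-six, $E$ is $\gamma$-local. ∎

The reflections $T_{\alpha\oplus\epsilon}$ commute. Hence $P$ is the reflection onto the *$P$-local* functors, meaning those that are $(\alpha\oplus\epsilon)$-local for every line $\epsilon$. Call a map a *$P$-equivalence* if $P$ inverts it. Such maps are closed under colimits because $P$ is a reflection, and under finite limits because $P$ preserves them.

By Theorem B, every $T_{\alpha\oplus\epsilon}$-equivalence is a $P$-equivalence, and every $P$-equivalence is a $T_\alpha$-equivalence. The map defining the layer is $PE\to T_\alpha PE\simeq T_\alpha E$, the unique map under $E$.

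Call $F$ *homogeneous* if it is $P$-local and $T_\alpha F\simeq *$. Since $P$ and $T_\alpha$ preserve fibres, $L_\alpha E$ is homogeneous.

## 4. Base components

Call $F'\to F$ a *subfunctor* if each map $F'(V)^H\to F(V)^H$ is, up to equivalence, an inclusion of path components. Let $F^\circ=B\Omega F$ be the subfunctor of base point components.

**Lemma 3.** *If $T_\alpha F\simeq *$, then $F^\circ\to F$ is a $P$-equivalence.*

*Proof.* By Lemma 1(b), $\tau_\beta$ and $T_\beta$ preserve subfunctors. Let $\kappa_\beta F'\subset F$ be the preimage of $\tau_\beta F'$ under $\eta$. By the same lemma, a point $x\in F(V)^H$ lies in $\kappa_\beta F'$ exactly when its image in $F(V\oplus B)^K$ lies in $F'$ for all $K\le H$ and all nonzero $K$-subrepresentations $B\subset\beta$. It suffices to test irreducible $B$, up to isomorphism.

Choose a line $\epsilon\subset\alpha$ and put $\beta=\alpha\oplus\epsilon$. For every subgroup, $\alpha$ and $\beta$ have the same irreducible constituents. So $\kappa_\beta=\kappa_\alpha$.

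Since $\tau_\beta$ preserves pullbacks, the preimage of $T_\beta F^\circ$ in $F$ is $\bigcup_k\kappa_\beta^kF^\circ$. It therefore equals the preimage of $T_\alpha F^\circ$, which is all of $F$ because $T_\alpha F\simeq *$. Thus
$$F\times_{T_\beta F}T_\beta F^\circ\longrightarrow F$$
is an equivalence. The functor $T_\beta$ is idempotent and preserves pullbacks, so it turns this map into $T_\beta F^\circ\to T_\beta F$. ∎

**Corollary 4.**

(a) *A map $u$ of homogeneous functors is an equivalence if $D_\alpha u$ is.*

(b) *If $Y_\bullet$ is a simplicial functor with every $T_\alpha Y_k\simeq *$, then $|\Omega Y_\bullet|\to\Omega|Y_\bullet|$ is a $P$-equivalence.*

*Proof.* (a) A homogeneous $F$ is naturally equivalent to $PB\Omega F$, so $\Omega$ detects equivalences of homogeneous functors. The fibre $C$ of $u$ is homogeneous and has $D_\alpha C\simeq *$. By (3), $\Omega C$ is $\alpha$-local, so $\Omega C\simeq\Omega T_\alpha C\simeq *$. Hence $C\simeq *$. Therefore $\Omega u$ is an equivalence, and so is $u$.

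(b) By Lemma 3 we may replace $Y_\bullet$ by $Y_\bullet^\circ$. The map is then an equivalence, because loops commute with the realization of a degreewise connected simplicial based space [M, Theorem 12.3]. ∎

## 5. Modules and a second rotation

A *$\beta$-module* is a functor $X$ with natural, associative and unital $G$-maps
$$S^{\beta\otimes W}\wedge X(V)\to X(V\oplus W),\qquad (b,x)\mapsto b\cdot x.$$
Equivalently, it is a functor on the Thom space category $\mathfrak J_G^\beta$ of [BH].

The functor $D_\beta F$ is a module, with $(b\cdot\phi)(b')=\phi(b,b')$. This makes $D_\beta$ right adjoint to the forgetful functor. The counit is $e$, and the unit is
$$c:X\to D_\beta X,\qquad c(x)(b)=b\cdot x.$$
So $D_\beta F$ is the right Kan extension that [BH] calls the derivative $F^{(\beta)}$.

For a $\beta$-module $X$, put
$$\sigma_WX(V)=\Omega^{\beta\otimes W}X(V\oplus W).$$
This is a module through the action on $X$. It is also a continuous functor of $W\in J$: the inclusion $W\subset W\oplus W'$ sends $\phi$ to $(b,b')\mapsto b'\cdot\phi(b)$. In particular, there is a module map $s:X\to\sigma_WX$.

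**Lemma 5.** *Let $\epsilon$ be a line.*

(a) *With $p$ the restriction map, there is a fibre sequence*
$$D_{\beta\oplus\epsilon}F\xrightarrow{p}D_\beta F\xrightarrow{s}\sigma_\epsilon D_\beta F.$$
*Its null homotopy is*
$$h_t(y)(b)=p\big((b,t)\cdot y\big),\qquad b\in S^{\beta\otimes\epsilon},\quad t\in[0,\infty]\subset S^{\epsilon\otimes\epsilon}. \tag{4}$$

(b) *There is a natural map $q$ and a homotopy cartesian square*
$$\begin{array}{ccc}
D_\beta F&\xrightarrow{\ s\ }&\sigma_\epsilon D_\beta F\\
\downarrow{\scriptstyle e}&&\downarrow{\scriptstyle q}\\
F&\xrightarrow{\ \eta\ }&\tau_{\beta\oplus\epsilon}F.
\end{array}$$

*Proof.* A point of $Z_\epsilon(W)=J(\epsilon,W)$ is a splitting $W\cong\epsilon\oplus W'$. Hence
$$\sigma_\epsilon D_\beta F=[Z_{\epsilon+}\wedge S^{\beta\otimes-},F],$$
and $s$ is induced by the projection $\pi:Z_{\epsilon+}\wedge S^{\beta\otimes-}\to S^{\beta\otimes-}$. The formula $(z,b,t)\mapsto(b,tz)$ identifies the mapping cone of $\pi$ with $S^{(\beta\oplus\epsilon)\otimes-}$. This gives (a).

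For (b), let $\mathbb B(W)$ be the unit ball in $\beta\otimes W$, which contracts naturally to $0$. The projection $Z_{\beta\oplus\epsilon}\to\mathbb B$ is the identity on $Z_\beta$, and collapsing $Z_\beta$ on both sides turns it into $\pi$. Both inclusions of $Z_\beta$ have natural mapping cylinder neighbourhoods, so the resulting square is a homotopy pushout. Apply $[-,F]$. ∎

**Lemma 6.** *Let $X$ be an $\alpha$-module. Then $T_\alpha X\simeq *$, and $s:X\to\sigma_\epsilon X$ is a $P$-equivalence for every line $\epsilon$.*

*Proof.* The map $\eta^\alpha_X=\eta^\alpha_X\,e\,c$ is null by (3). It is also a $T_\alpha$-equivalence, so $T_\alpha X\simeq *$.

Now write $\sigma=\sigma_\epsilon$ and $\tau=\tau_{\alpha\oplus\epsilon}$. Put $r_X=q\circ\sigma(c):\sigma X\to\tau X$. This is natural for module maps, and Lemma 5(b) gives
$$r_Xs_X=q\,s\,c\simeq\eta\,e\,c=\eta_X.$$

The two maps $\sigma(s_X),\,s_{\sigma X}:\sigma_\epsilon X\to\sigma_{\epsilon\oplus\epsilon}X$ are induced by the two inclusions $\epsilon\to\epsilon\oplus\epsilon$. They are homotopic through the $G$-embeddings $v\mapsto(v\cos t,v\sin t)$. Therefore
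$$\tau(s_X)\,r_X=r_{\sigma X}\,\sigma(s_X)\simeq r_{\sigma X}\,s_{\sigma X}\simeq\eta_{\sigma X}.$$
So in the sequence
$$X\xrightarrow{s}\sigma X\xrightarrow{r}\tau X\xrightarrow{\tau s}\tau\sigma X$$
both composites of two consecutive maps are $P$-equivalences. Apply two-out-of-six. ∎

## 6. The spectrum of a module

We use orthogonal spectra with $H$-action, with stable equivalences defined by the universe $\mathcal U|_H$ [MM]. Thus $\Omega^\infty Y=\operatorname{hocolim}_k\Omega^{k\lambda}Y_{k\lambda}$. We need the following basic properties:

- $\Omega^\infty$ takes cofibre sequences to fibre sequences.
- $S^W\wedge-$ and $\Omega^W$ are inverse equivalences for $W\subset\mathcal U$.
- Smashing with an $H$-CW complex preserves stable equivalences.
- Fixed point spectra commute with homotopy colimits.

For an $\alpha$-module $X$, put $\sigma_\infty X=\operatorname{hocolim}_k\sigma_{k\lambda}X$. Let $\Theta_X(V)$ be the orthogonal spectrum whose value on $N\in J$ is $\sigma_\infty(S^N\wedge X)(V)$. That is,
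$$\Theta_X(V)=\operatorname*{hocolim}_k\ \Omega^{\alpha\otimes k\lambda}\,\Sigma^\infty X(V\oplus k\lambda). \tag{5}$$
Then $\Theta_X$ is an $\alpha$-module with values in spectra.

Since $\alpha\otimes\lambda\cong(\dim\alpha)\lambda$, the representations $\alpha\otimes k\lambda$ exhaust $\mathcal U$. So (5) is the canonical presentation [LMS, I.4] of the spectrum generated by the prespectrum with $X(V\oplus W)$ in degree $\alpha\otimes W$. For $X=D_\alpha F$, this is the *derivative at infinity* of $F$.

Three standard properties of this presentation will be used.

- **(S1)** The map $\sigma_\infty X\to\Omega^\infty\Theta_X$ from level zero is an equivalence. This is the usual formula for the infinite loop space of a prespectrum.
- **(S2)** For a based $G$-CW complex $A$, the map $A\wedge\Theta_X\to\Theta_{A\wedge X}$ is a stable equivalence. Indeed, the loop functors in (5) are desuspensions.
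- **(S3)** For a sum of lines $W$, the action $S^{\alpha\otimes W}\wedge\Theta_X(V)\to\Theta_X(V\oplus W)$ is a stable equivalence. Indeed, its adjoint replaces the sequence $k\lambda$ in (5) by $W\oplus k\lambda$. Each term of either sequence embeds in a term of the other, and any two such $G$-embeddings become isotopic further along.

By Lemma 6 and (S1), the module map
$$j:X\to\sigma_\infty X\to\Omega^\infty\Theta_X$$
is a $P$-equivalence.

Write $O=O(\alpha)$, with $G$ acting by conjugation. An $\alpha$-module is *symmetric* if its $G$-action extends to $O\rtimes G$ so that the module structure maps are equivariant for the diagonal action. For example, $D_\alpha F$ is symmetric, with $(g\phi)(b)=\phi(g^{-1}b)$ for $g\in O$, and $e$ is $O$-invariant. If $X$ is symmetric, then so is $\Theta_X$, by conjugation, and $j$ is equivariant.

Homotopy orbits of a naive action are given by the bar construction
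$$Y_{hO}=|O^\bullet_+\wedge Y|=EO_+\wedge_OY.$$
They preserve cofibre sequences, and they preserve $O$-maps that are equivalences of underlying $H$-spectra.

For the rest of this section, let $X$ be a symmetric $\alpha$-module. Write $\Theta=\Theta_X$, and define
$$\Phi(V)=\Omega^\infty\big(\Theta(V)_{hO}\big).$$

**Proposition 7.** *The map $X_{hO}\to\Phi$ induced by $j$ is a $P$-equivalence, and $T_\alpha\Phi\simeq *$.*

*Proof.* The map is the composite
$$|O_+^\bullet\wedge X|\longrightarrow|\Omega^\infty(O_+^\bullet\wedge\Theta)|\longrightarrow\Omega^\infty|O_+^\bullet\wedge\Theta|.$$
By (S2), the first arrow is, in simplicial degree $k$, the map $j$ for the module $O_+^k\wedge X$. So it is a $P$-equivalence.

For the second arrow, put $Y_k^m=\Omega^\infty(S^m\wedge O_+^k\wedge\Theta)$, so that $Y_k^m\simeq\Omega Y_k^{m+1}$. Fixed point spectra commute with realization, and realizations of ordinary spectra are formed levelwise. Hence the second arrow is the inclusion of the first term in
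$$\operatorname*{hocolim}_m\Omega^m|Y_\bullet^m|\simeq\Phi.$$
Each $Y_k^m$ is an $\alpha$-module, so $T_\alpha Y_k^m\simeq *$ by Lemma 6. By Corollary 4(b), every map in this telescope is a $P$-equivalence.

Finally, $T_\alpha$ kills each module $O^k_+\wedge X$. Being a reflection, it kills their colimit $X_{hO}$, and therefore it kills $\Phi$. ∎

**Proposition 8.** *The functor $\Phi$ is $P$-local. The module map $\Omega^\infty\Theta\to D_\alpha\Phi$ adjoint to the canonical map $\Omega^\infty\Theta\to\Phi$ is an equivalence.*

*Proof.* For a sum of lines $\beta$, put
$$\Phi_\beta(V)=\Omega^\infty\big((J(\beta,\alpha)_+\wedge\Theta(V))_{hO}\big).$$
This is a $\beta$-module, with $b\cdot(f,\theta)=(f,(f_*b)\cdot\theta)$, where $f_*=f\otimes\mathrm{id}$. Let $\mu_\beta:\Phi_\beta\to D_\beta\Phi$ be the module map adjoint to the projection $\Phi_\beta\to\Phi$. We show by induction that $\mu_\beta$ is an equivalence. The map $\mu_0$ is the identity.

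For a line $\epsilon$, restriction of embeddings gives a sequence
$$\Phi_{\beta\oplus\epsilon}\xrightarrow{p}\Phi_\beta\xrightarrow{s}\sigma_\epsilon\Phi_\beta, \tag{6}$$
with null homotopy given by formula (4). The maps $\mu$ are module maps that commute with $p$. So they carry (6), with its null homotopy, to the sequence of Lemma 5(a). It suffices to show that (6) is a fibre sequence.

The space $J(\beta\oplus\epsilon,\alpha)$ is the sphere bundle of the vector bundle over $J(\beta,\alpha)$ with fibre $f(\beta)^\perp\otimes\epsilon$ at $f$. Adding $\beta\otimes\epsilon$ to this bundle gives the product bundle with fibre $\alpha\otimes\epsilon$. So there is a cofibre sequence of $(O\rtimes G)$-spaces
$$J(\beta\oplus\epsilon,\alpha)_+\wedge S^{\beta\otimes\epsilon}\to J(\beta,\alpha)_+\wedge S^{\beta\otimes\epsilon}\to J(\beta,\alpha)_+\wedge S^{\alpha\otimes\epsilon}.$$
Its second map is $(f,b)\mapsto(f,f_*b)$, and its null homotopy is $(\tilde f,b)\mapsto(\tilde f|_\beta,\tilde f_*(b,t))$.

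Apply $A\mapsto\Omega^{\beta\otimes\epsilon}\Omega^\infty((A\wedge\Theta(V))_{hO})$ to obtain a fibre sequence. In the first two terms, cancel the loops against $S^{\beta\otimes\epsilon}$. In the third term, use (S3) with $W=\epsilon$. The result is (6) with null homotopy (4). This completes the induction.

Take $\beta=\alpha$. The point $\mathrm{id}\in J(\alpha,\alpha)=O$ gives a module map $\Omega^\infty\Theta\to\Phi_\alpha$ over $\Phi$. It is an equivalence, because $(O_+\wedge\Theta)_{hO}\cong EO_+\wedge\Theta$ and $EO$ is $G$-contractible. Composing with $\mu_\alpha$ proves the second assertion.

Take $\beta=\alpha\oplus\epsilon$. Then $J(\beta,\alpha)$ is empty, so $D_{\alpha\oplus\epsilon}\Phi\simeq *$. The computation used only that $\Theta$ is a symmetric module satisfying (S3), so it also applies to $S^1\wedge\Theta$. Thus $\Phi\simeq\Omega\Phi'$, where $D_{\alpha\oplus\epsilon}\Phi'\simeq *$ for every line $\epsilon$. By (3), $\Phi$ is $P$-local. ∎

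In particular, $\Phi$ is homogeneous for every symmetric module $X$.

## 7. Proof of Theorem A

Let $F$ be homogeneous, and form $\Theta$ and $\Phi$ from $X=D_\alpha F$. Since $F$ is $P$-local, Lemma 5(b) shows that $X\to\sigma_\epsilon X$ is an equivalence for every line $\epsilon$. By (S1), $j:X\to\Omega^\infty\Theta$ is an equivalence.

The $O$-invariant map $e:X\to F$ extends over $X_{hO}$. By Proposition 7 it extends further to a map
$$u:\Phi\longrightarrow F.$$
Thus $ui\simeq e$, where $i$ is the composite $X\xrightarrow{j}\Omega^\infty\Theta\to\Phi$.

By Proposition 8, the adjoint $D_\alpha(i)\circ c:X\to D_\alpha\Phi$ of $i$ is an equivalence. Also,
$$D_\alpha(u)\circ D_\alpha(i)\circ c\simeq D_\alpha(e)\circ c=\mathrm{id}_X.$$
So $D_\alpha u$ is an equivalence. By Corollary 4(a), $u$ is an equivalence of functors:
$$F\simeq\Omega^\infty\big(\Theta(-)_{hO}\big).$$

Now take $F=L_\alpha E$, so that $\Theta=\hat\Theta$. The representation $U_\alpha$ is isomorphic to the restriction of a sum of lines. Hence (S3) gives an $O$-equivariant stable equivalence
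$$S^{\alpha\otimes U_\alpha}\wedge\hat\Theta(U_\alpha^\perp)\to\hat\Theta(U).$$
This proves the formula.

For the last assertion, consider the maps of symmetric modules
$$D_\alpha L_\alpha E\longrightarrow D_\alpha PE\longleftarrow D_\alpha E.$$
The left map is an equivalence, because $D_\alpha T_\alpha E\simeq *$. The right map is a $P$-equivalence, because $D_\alpha$ commutes with $P$.

For any symmetric module $X$, the functor $\Omega^\infty\Theta_X\simeq D_\alpha\Phi$ is $P$-local by Proposition 8. Since $j$ is a $P$-equivalence, $\Omega^\infty\Theta_X\simeq PX$ naturally. So both maps induce equivalences on $\Omega^\infty\Theta(V\oplus k\lambda)$ for all $k$. By (S3), they induce stable equivalences on $\Theta(V)$. ∎

## 8. Functoriality

We finish by reading off Main Theorems 1, 4 and 5 of [BH] from the description by $[M,-]$. Here the representations are arbitrary.

**Tower maps.** The inclusions $Z_\beta\subset Z_\gamma$ give maps $\tau_\gamma^kE\to\tau_\beta^kE$ compatible with $\eta$. These give maps $T_\gamma E\to T_\beta E$ under $E$, compatible with composition of inclusions. This is Main Theorem 1.

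**Restriction.** The functors $[M,-]$ and the telescopes are formed on underlying spaces, so $T_\beta$ and $D_\beta$ commute with restriction to a subgroup $K$. The derivative at infinity is generated by the spaces $D_\beta E(V\oplus W)$, with $W$ ranging over a universe determined by $\beta$ and the lines. Restricting to $K$ first can only enlarge that universe. This gives the change-of-universe comparison map, which is an isomorphism when every line of $K$ extends to $G$. This is Main Theorem 4.

**Fixed points.** After restricting to the normalizer, assume that $K$ is normal. If $K$ acts trivially on $M$, then $[M,E]^K=[M,E^K]$. So for a $G/K$-representation $\beta$,
$$T_\beta(E^K)\cong(T_\beta E)^K,\qquad D_\beta(E^K)\cong(D_\beta E)^K.$$
The inclusions $D_\beta(E^K)(V\oplus W)\subset D_\beta E(V\oplus W)$ give a map from the inflated derivative at infinity of $E^K$ to that of $E$. Its adjoint and the fixed points of the restriction comparison form the zigzag of Main Theorem 5.
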